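\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}

\title[Limit transitions for large multiplicities]
{Sharp limit transitions for hypergeometric functions of arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_R(\la,k;t)$ be the Heckman-Opdam hypergeometric function of an irreducible root system $R$. Suppose that some multiplicities are at least $\kappa$ and the others have size $m$. We prove that $F_R(\la+\rho(k),k;t)$ is approximated, after an explicit change of the variable $t$, by the hypergeometric function of a parabolic subsystem. For $r\ge1$, the logarithmic error over all $t$ and all real $|\la|\le r$ has the exact order $r(r+m)/\kappa$, as long as $(r+m)/\kappa$ is small. The upper bound extends to complex $\la$ and, for bounded $m$, to the Cherednik kernel.

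This describes all limits along unbounded sequences of nonnegative multiplicities. In particular, the transition from type BC to type A of R\"osler, Koornwinder and Voit extends to every ratio $k_1/k_2$, and it is uniform for $t\in\mathbb R^n$ and $|\la|\le r$ if and only if $r(r+k_3)=o(k_1+k_2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_R(\la,k;t)$ denote the Heckman-Opdam hypergeometric function of a root system $R$ in a Euclidean space $\fa$, with multiplicity $k\ge0$, and put $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$; see \cite{HS}, \cite{O}. For $R=BC_n$, let $k_1,k_2,k_3$ be the multiplicities of $e_i$, $2e_i$ and $e_i\pm e_j$. R\"osler, Koornwinder and Voit \cite[Theorem 5.1]{RKV} proved that
\begin{equation}\label{RKV}
\lim_{\substack{k_1+k_2\to\infty\\ k_1/k_2\to\infty}}F_{BC}(\la+\rho,k;t)
=F_A\bigl(\la+\rho_A,k_3;\log\cosh^2\tfrac t2\bigr)
\end{equation}
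for fixed $k_3$ and $t$, locally uniformly in $\la\in\mathbb C^n$. Here $A_{n-1}$ is regarded as a root system in $\mathbb R^n$.

We shall show that \eqref{RKV} is one case of an approximation which holds for every root system, and we determine the exact order of its error. Let $R$ be irreducible, and split it into Weyl group invariant parts $R'\neq\emptyset$ and $R''$. Let $\kappa$ be the smallest multiplicity on $R'$ and $m$ the multiplicity on $R''$, where the multiplicities of $\alpha$ and $2\alpha$ are added; see Section 4. The simple roots in $R''$ generate a parabolic subsystem $R_0$. We construct an explicit map $\Psi:\fa\to\fa$ such that
\begin{equation}\label{intro}
\sup_{t\in\fa}\ \sup_{\la\in\fa,\,|\la|\le r}\
\Bigl|\log\frac{F_R(\la+\rho,k;t)}{F_{R_0}(\la+\rho_0,k;\Psi(t))}\Bigr|
\ \asymp\ \frac{r(r+m)}{\kappa}
\end{equation}
whenever $r\ge1$ and $r+m\le\delta\kappa$. The number $\delta>0$ and the implied constants depend only on $R$. There is a corresponding upper bound for complex $\la$.

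For the transition from $BC_n$ to $A_{n-1}$ one has $\kappa=k_1+k_2$, $m=k_3$ and
\begin{equation}\label{PsiBC}
\Psi_i(t)=\log\Bigl(1+\frac{k_1+2k_2}{k_1+k_2}\,\sinh^2\frac{t_i}2\Bigr).
\end{equation}
Thus no condition on $k_1/k_2$ is needed, the approximation is uniform on $\mathbb R^n$, and $\la$ and $k_3$ may grow within an optimal range. The other splittings give transitions $BC_n\to BC_1$, $F_4\to A_2$ and $G_2\to A_1$, and a transition from every $R$ to exponential functions. Every unbounded sequence of multiplicities has a subsequence which falls under one of these cases.

The scale in \eqref{intro} is already visible in rank one, where
\[
F_{BC_1}(\la+\rho,k;t)={}_2F_1\bigl(-\la,\la+k_1+2k_2;k_1+k_2+\tfrac12;-\sinh^2\tfrac t2\bigr).
\]
For large $k_1+k_2$, this series is termwise close to the binomial series of $e^{\la\Psi(t)}$. If $k_2=0$ and $\la>0$, the quotient of the two functions tends for $t\to\infty$ to
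\[
\frac{\Gamma(k_1+\frac12)\,\Gamma(2\la+k_1)}{\Gamma(\la+k_1)\,\Gamma(\la+k_1+\frac12)}.
\]
For $\la=x\sqrt{k_1}$ and $k_1\to\infty$, this number converges to $e^{x^2}$.

Let us compare with earlier work. Finite limits of $k_1/k_2$ are treated in \cite{RKV} for Jacobi polynomials only. R\"osler and Voit \cite{RV1} obtained the rate $O(k_1^{-1/2})$ in \eqref{RKV} for $(k_2,k_3)=((d-1)/2,d/2)$ with $d=1,2,4$, using a matrix integral. Brennecken \cite{B} extended \eqref{RKV} to the Cherednik kernel, without a rate. For Bessel functions of type B, spectral parameters of order $k_1$ are studied on a logarithmic scale in \cite{RiV}. The map $\Psi$ linearizes the drift of the Heckman-Opdam Laplacian of $R'$. In types A and BC, such linearizations by elementary symmetric polynomials are known from frozen particle systems \cite{RV2}, \cite{V}. They also underlie the degeneration of Jack polynomials into products of elementary symmetric polynomials \cite{St}.

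Our proof does not use Carlson's theorem or integral representations. We show that the denominator in \eqref{intro} is an approximate eigenfunction of the Laplacian of $R$, compare it with the numerator at infinity, and apply a maximum principle. This requires derivative estimates which are uniform in $k$. They rest on the fact that, along suitable curves, the Cherednik system is governed by a Markov chain on the Weyl group. The underlying positivity is used in the estimates of Opdam \cite{O} and Schapira \cite{S}, and it was recently applied to representing measures in \cite{L} and, in the rational case, in \cite{JJLW}. We do not track the dependence of the constants on the rank.

Section 2 collects the facts we need, and Section 3 contains the derivative estimates. The map $\Psi$ is constructed in Section 4. The upper and lower bounds in \eqref{intro} are proved in Sections 5 and 6. Section 7 treats the Cherednik kernel, and Section 8 makes the three limits of type BC explicit.

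\section{Notation and preliminaries}

Let $R\subset\fa$ be a crystallographic root system, possibly non-reduced, with reflections $\sigma_\alpha$, Weyl group $W$, positive roots $R_+$ and open chamber $\fa_+$. We write $\la(t)=\langle\la,t\rangle$, and $|\la|$ for the Hermitian norm on $\fa_{\mathbb C}$. The letters $c,C,\delta$ denote positive constants which depend only on the root system and may change from line to line. Constants $K$ may also depend on $k$ and $\la$.

Throughout, $k\ge0$. We put $\bar k_\alpha=k_{\alpha/2}+k_\alpha+k_{2\alpha}$, where $k$ vanishes outside $R$. For $\alpha\in R_+$ we have $\rho-\sigma_\alpha\rho=\sum k_\beta\beta$, summed over the $\beta\in R_+$ with $\sigma_\alpha\beta\notin R_+$. These roots satisfy $\langle\alpha,\beta\rangle>0$, so
\begin{equation}\label{rho}
\langle\rho,\alpha\rangle\ge c\,\bar k_\alpha\qquad(\alpha\in R_+).
\end{equation}

Let $G(\la,k;t)$ be the Cherednik kernel of \cite[Theorem 3.15]{O}, whose $W$-mean in $t$ is $F(\la,k;t)=F(-\la,k;-t)$. It is continuous in all variables and holomorphic in $t$ on a fixed tube around $\fa$. If $R$ does not span $\fa$, then $G$ and $F$ are the corresponding functions on the span of $R$, multiplied by $e^{\la}$ on its orthogonal complement. We work with
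\[
E_\la(t)=G(-\la-\rho,k;-t),\qquad
\ph_\la(t)=F(\la+\rho,k;t)=\frac1{|W|}\sum_{w\in W}E_\la(wt).
\]
Then $E_\la(0)=1$, and the eigenvalue equations for $G$ become
\begin{equation}\label{system}
\partial_\xi E_\la(t)=\la(\xi)E_\la(t)-\sum_{\alpha\in R_+}k_\alpha\,\alpha(\xi)\,
\frac{E_\la(t)-E_\la(\sigma_\alpha t)}{e^{\alpha(t)}-1}\qquad(\xi\in\fa).
\end{equation}
By \cite[Section 3.1]{S}, $E_\la>0$ on $\fa$ for real $\la$, and $|E_\la|\le E_{\re\la}$. Hence
\begin{equation}\label{Sch}
|\ph_\la|\le\ph_{\re\la},\qquad |E_\la|\le|W|\,\ph_{\re\la}.
\end{equation}

We often read \eqref{system} as a system for the vector $U(t)=(E_\la(wt))_{w\in W}$, and we give $\mathbb C^W$ the maximum norm. A \emph{rate matrix} is a real matrix with nonpositive off-diagonal entries and vanishing row sums. The following fact is standard.

\smallskip
\noindent(M) \emph{Let $Q(s)$ be rate matrices and $\Lambda(s)$ diagonal matrices with $\re\Lambda(s)\le a$. The propagator of $\dot Y=(\Lambda-Q)Y$ over a time $s\geq0$ has norm at most $e^{as}$. If $\Lambda=0$, it is a stochastic matrix.}
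\smallskip

Along a regular ray $s\mapsto st$, system \eqref{system} has this form. Letting the initial time tend to $0$, we see that a continuous function on $\fa$ which solves \eqref{system} off the walls is a multiple of $E_\la$.

The Heckman-Opdam Laplacian is $L=\Delta+\sum_{\alpha\in R_+}k_\alpha L_\alpha$, where
\[
L_\alpha h=\coth\frac\alpha2\;\partial_\alpha h-\frac{|\alpha|^2}{4\sinh^2(\alpha/2)}\,(h-h\circ\sigma_\alpha).
\]
It commutes with $W$, and $E_\la$ and $\ph_\la$ are eigenfunctions with eigenvalue $\chi_\la=\langle\la,\la+2\rho\rangle$; see \cite{S}. We also write
\[
D_\alpha h=\coth\frac\alpha2\,(h-h\circ\sigma_\alpha).
\]
For smooth $h$, both $L_\alpha h$ and $D_\alpha h$ extend smoothly across the wall. We need a maximum principle of Omori-Yau type.

\begin{lemma}\label{max}
Let $z\in C^\infty(\fa)$ be real and bounded above. Then there are points $t_j$ with $z(t_j)\to\sup z$, $\nabla z(t_j)\to0$ and $\limsup Lz(t_j)\le0$.
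\end{lemma}

\begin{proof}
At a global maximum of a smooth function $h$ we have $Lh\le0$; note that $L_\alpha h=2\partial_\alpha^2h/|\alpha|^2$ on the wall of $\alpha$. For $q=(1+|t|^2)^{1/2}$, both $\nabla q$ and $Lq$ are bounded. Let $t_j$ maximize $z-q/j$.
\end{proof}

Finally, we recall two facts on the behavior at infinity. For fixed $k>0$ and $\nu\in\overline{\fa_+}$, Theorem 3.4 of \cite{NPP} states that
\begin{equation}\label{NPP}
F(\nu,k;t)\asymp e^{\langle\nu-\rho,t\rangle}\prod_{\alpha}(1+\alpha(t))\qquad(t\in\overline{\fa_+}).
\end{equation}
The product runs over the indivisible $\alpha\in R_+$ orthogonal to $\nu$, and the constants depend on $k$ and $\nu$. For $k\ge0$, generic $\nu\in\fa_+$ and $t\in\fa_+$, the Harish-Chandra expansion \cite[Part I, Chapter 4]{HS} gives
\begin{equation}\label{HC}
\lim_{s\to\infty}e^{-s\langle\nu-\rho,t\rangle}F(\nu,k;st)=\prod_{\alpha\in R_+}\frac{\mathbf c_\alpha(\nu)}{\mathbf c_\alpha(\rho)}>0,
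\quad
\mathbf c_\alpha(\nu)=\frac{\Gamma(\langle\nu,\alpha^\vee\rangle+\frac12k_{\alpha/2})}{\Gamma(\langle\nu,\alpha^\vee\rangle+\frac12k_{\alpha/2}+k_\alpha)}.
\end{equation}
If some multiplicities vanish, the product is understood by continuity in $k$.

\section{Derivative estimates which are uniform in the multiplicity}

In this section $R$ need not span $\fa$, and we assume that $\bar k_\alpha=m$ for all $\alpha\in R$.

\begin{theorem}\label{deriv}
For all $m\ge0$, $\la\in\fa_{\mathbb C}$ and $\beta\in R$, the following estimates hold on $\fa$:
\begin{align}
|\nabla\ph_\la|+|\nabla E_\la|+m|D_\beta E_\la|&\le C|\la|\,\ph_{\re\la},\label{first}\\
|\nabla^2\ph_\la|+m|L_\beta\ph_\la|&\le C|\la|(|\la|+m)\,\ph_{\re\la}.\label{second}
\end{align}
\end{theorem}

For the proof we follow \eqref{system} along the $W$-equivariant vector field
\[
Z(t)=\ell\sum_{\beta\in R_+}\tanh(\beta(t)/\ell)\,\beta,\qquad 0<\ell\le1.
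\]
It satisfies $|\nabla^jZ|\le C\ell^{1-j}$ for $j=0,1,2$. In the sum for $2\alpha(Z(t))=\alpha(Z(t)-Z(\sigma_\alpha t))$, every term has the sign of $\alpha(t)$. Keeping only the term $\beta=\alpha$, we find for $\alpha\in R_+$ that
\[
q_\alpha(t):=\frac{\alpha(Z(t))}{e^{\alpha(t)}-1}\ \ge\ |\alpha|^2\,\frac{\ell\tanh(\alpha(t)/\ell)}{e^{\alpha(t)}-1}>0.
\]
Moreover, $\alpha(Z)/\alpha$ is an average of $\partial_\alpha\alpha(Z)/|\alpha|^2$ over a segment perpendicular to the wall. Thus $q_\alpha$ is smooth, $q_\alpha\le C$, $|\nabla q_\alpha|\le C/\ell$, and
\begin{equation}\label{q}
q_\alpha(t)\ge c\quad\text{if }|\alpha(t)|\le2\ell,\ \text{ or if }\ell=1\text{ and }\alpha(t)\le0.
\end{equation}
Let $t_s$, $s\le0$, be the flow line of $Z$ with $t_0=t$. It stays in the closed chamber of $t$, and $|t_s|\le|t|$ and $|\alpha(t_s)|\le|\alpha(t)|$ for all $\alpha$. By \eqref{system},
\begin{equation}\label{flow}
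\frac d{ds}U(t_s)=(\Lambda-Q)(t_s)\,U(t_s),\qquad
(Q(t)Y)_w=\sum_{\alpha\in R_+}k_\alpha q_\alpha(wt)(Y_w-Y_{\sigma_\alpha w}),
\end{equation}
where $\Lambda(t)$ is diagonal with entries $\la(wZ(t))$. Put $\osc Y=\max_{w,w'}|Y_w-Y_{w'}|$.

\begin{lemma}\label{doeblin}
Let $\ell=1$, $m>0$ and $t\in\overline{\fa_+}$. The propagator $P(s,r)$ of $\dot Y=-Q(t_s)Y$ satisfies $P(s,r)_{w,1}\ge c$ for all $w$ if $s-r\ge1/m$. Consequently
\[
\osc(P(s,r)Y)\le Ce^{-cm(s-r)}\osc Y\qquad(r\le s\le 0).
\]
\end{lemma}

\begin{proof}
All entries of $Q$ are $O(m)$. If $w\ne1$, choose a simple root $\alpha$ with $w^{-1}\alpha\notin R_+$. Then $\sigma_\alpha w$ is shorter than $w$, and $-Q(t_s)_{w,\sigma_\alpha w}\ge cm$ by \eqref{q}. At most $|R_+|$ such steps lead to $1$. This proves the first claim for $s-r=1/m$, and then for longer times because $P$ is stochastic. A stochastic matrix with a column bounded below by $c$ contracts $\osc$ by the factor $1-c$.
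\end{proof}

\begin{proof}[Proof of Theorem \ref{deriv}]
We may assume $m>0$. Put $g=\ph_{\re\la}$. Summing \eqref{system} over $W$ and using $(e^x-1)^{-1}+(e^{-x}-1)^{-1}=-1$, we get
\begin{equation}\label{grad}
\partial_\xi\ph_\la(t)=\frac1{|W|}\sum_{w\in W}\langle\la+2\rho,w\xi\rangle\,E_\la(wt).
\end{equation}
Since $\sum_ww\rho=0$, this gives
\begin{equation}\label{gradosc}
|\nabla\ph_\la|\le C(|\la|g+m\osc U).
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{osc}
\osc U\le\frac{C|\la|}{|\la|+m}\,g.
\end{equation}
Take $\ell=1$. Duhamel's formula, Lemma \ref{doeblin} and \eqref{Sch} yield
\[
\osc U(t)\le C|\la|\int_{-\infty}^0e^{cms}g(t_s)\,ds,
\]
first on $\overline{\fa_+}$ and then everywhere by $W$-invariance. There is no boundary term because $t_s$ is bounded. Let $b(r)=\max_{|t|\le r}|\nabla\log g(t)|$. If $b(r)\le c_1m$ with $c_1$ small enough, it follows that $\osc U\le C|\la|g/m$ for $|t|\le r$. Applying this to $\re\la$ and using \eqref{gradosc}, we obtain $b(r)\le C_1|\la|$ with some $C_1\ge1$.

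Now $b$ is continuous, and $b(0)\le|\la|$ by \eqref{grad}. So if $C_1|\la|<c_1m$, then $b$ never reaches $c_1m$, and \eqref{osc} follows. If $C_1|\la|\ge c_1m$, then \eqref{osc} follows from \eqref{Sch}. By \eqref{gradosc}, we also have $|\nabla\log g|\le C|\la|$ in both cases.

\emph{Step 2.} We estimate $V(t)=U(t)-U(\sigma_\beta t)$. Take $\ell=c_2m/(|\la|+m)$, where $c_2\le1$ is chosen below. If $|\beta(t)|\ge\ell$, then \eqref{osc} gives
\begin{equation}\label{V}
m\|V(t)\|\le C|\la|\min(1,|\beta(t)|)\,g(t).
\end{equation}
Let $|\beta(t)|\le\ell$. Since $\sigma_\beta t_s$ is also a flow line, we have $\dot V=(\Lambda-Q)V+J$ along $t_s$, where
\[
J=\bigl[(\Lambda-Q)(t_s)-(\Lambda-Q)(\sigma_\beta t_s)\bigr]U(\sigma_\beta t_s).
\]
As $Q$ annihilates constant vectors, \eqref{osc} implies
\[
\|J\|\le C|\beta(t)|\Bigl(|\la|g(t_s)+\frac m\ell\osc U(t_s)\Bigr)\le\frac{C}{c_2}|\beta(t)|\,|\la|\,g(t_s).
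\]
Next, $V_{w\sigma_\beta}=-V_w$. So by \eqref{q}, the terms of $(QV)_w$ with $\alpha$ proportional to $w\beta$ add up to $V_w$ times a factor which is at least $cm$. The remaining terms form a rate matrix. Furthermore $\|\Lambda\|\le C\ell|\la|\le Cc_2m$, and $g(t_s)\le e^{Cc_2m|s|}g(t)$ by Step 1. Hence (M) gives
\[
\|V(t)\|\le\frac C{c_2}|\beta(t)|\,|\la|\,g(t)\int_{-\infty}^0e^{(c-2Cc_2)ms}\,ds.
\]
For small $c_2$ this is \eqref{V} again.

\emph{Step 3.} Estimate \eqref{V} is the bound for $D_\beta E_\la$. Inserting it into \eqref{system} proves \eqref{first}. Differentiating \eqref{grad} then gives the bound for $\nabla^2\ph_\la$. Finally, pairing $w$ with $w\sigma_\beta$ in \eqref{grad} gives
\[
L_\beta\ph_\la(t)=\frac1{2|W|}\sum_{w\in W}\langle\la+2\rho,w\beta\rangle\,(D_{w\beta}E_\la)(wt),
\]
which completes the proof of \eqref{second}.
\end{proof}

\section{The change of variables}

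From now on $R$ is irreducible and spans $\fa$. We fix a decomposition $R=R'\sqcup R''$ into $W$-invariant sets such that $R'\ne\emptyset$ and proportional roots lie in the same part. There are at most two conjugacy classes of reflections in $W$. So if $R''\neq\emptyset$, then $\bar k$ is constant on each part. We put
\[
\kappa=\min_{\alpha\in R'}\bar k_\alpha,\qquad m=\bar k_\alpha\quad(\alpha\in R''),
\]
with $m=0$ if $R''=\emptyset$, and we assume $\kappa>0$.

The set $R'$ is a root system which spans $\fa$. Its Weyl group $W'$ is normal in $W$, and its weighted half sum is denoted by $\rho'$. Let $R_0\subset R''$ consist of the roots in the span of those simple roots of $R$ which lie in $R''$. The objects attached to $(R_0,k)$ in $\fa$ are denoted by $W_0$, $\rho_0$, $L^0$, $E^0_\la$ and $\ph^0_\la$. Theorem \ref{deriv} applies to them.

The group $W_0$ permutes $R_+\setminus R_0$ and $R'_+$. Hence $W=W'\rtimes W_0$, and $\rho'$ and $\rho-\rho_0$ are orthogonal to $R_0$. Every root in $R_+\setminus R_0$ involves a simple root from $R'$, so by \eqref{rho}
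\begin{equation}\label{gap}
\langle\rho,\alpha\rangle\ge c\kappa\qquad(\alpha\in R_+\setminus R_0).
\end{equation}
We put
\[
d(t)=\min_{\alpha\in R_+\setminus R_0}\alpha(t),\qquad \cC=\{t:d(t)\ge0\}=W_0\,\overline{\fa_+}.
\]
The function $d$ is concave and $W_0$-invariant, and $W'\cC=\fa$. On $\overline{\fa_+}$ the minimum is attained at a simple root lying in $R'$.

On $W'$-invariant functions, the large part of $L$ is the vector field
\[
X=\sum_{\alpha\in R'_+}k_\alpha\coth\frac\alpha2\;\partial_\alpha .
\]
For a dominant weight $\mu$ of $R'$ let $M_\mu=\sum_{\eta\in W'\mu}e^\eta$, and let $<$ be the dominance order of $R'$.

\begin{lemma}\label{poly}
For each fundamental weight $\omega$ of $R'$ there is a unique $p_\omega=\sum_{\nu\le\omega}a_\nu M_\nu$ with $a_\omega=1$ and $Xp_\omega=2\langle\omega,\rho'\rangle p_\omega$. Its coefficients are rational in $k$, and $0\le a_\nu\le C$.
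\end{lemma}

\begin{proof}
If $N=\langle\eta,\alpha^\vee\rangle>0$, then
\[
\coth\tfrac\alpha2\,\partial_\alpha(e^\eta+e^{\sigma_\alpha\eta})
=\langle\eta,\alpha\rangle\bigl(e^\eta+2e^{\eta-\alpha}+\dots+2e^{\eta-(N-1)\alpha}+e^{\eta-N\alpha}\bigr).
\]
Thus $XM_\mu=2\langle\mu,\rho'\rangle M_\mu+\sum_{\nu<\mu}b_{\mu\nu}M_\nu$ with $b_{\mu\nu}\ge0$. The eigenvalue equation becomes the recursion
\[
2\langle\omega-\nu,\rho'\rangle\,a_\nu=\sum_{\nu<\mu\le\omega}b_{\mu\nu}a_\mu ,
\]
in which $\langle\omega-\nu,\rho'\rangle>0$. If $k_\alpha$ contributes to $b_{\mu\nu}$, then $\nu=\eta-j\alpha$ with $\eta\in W'\mu$ and $j\ge1$. In this case \eqref{rho}, applied to $R'$, gives $\langle\omega-\nu,\rho'\rangle\ge\langle\alpha,\rho'\rangle\ge ck_\alpha$. Hence $b_{\mu\nu}\le C\langle\omega-\nu,\rho'\rangle$, and the claim follows by induction.
\end{proof}

We define smooth maps $\Phi,\Psi:\fa\to\fa$ by
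\begin{equation}\label{Psi}
\langle\omega,\Phi(t)\rangle=\log p_\omega(t),\qquad\Psi(t)=\Phi(t)-\Phi(0),
\end{equation}
where $\omega$ runs over the fundamental weights of $R'$. They depend only on the ratios of the multiplicities on $R'$. We also need the function
\[
\theta=\sum_{\alpha\in R'_+}e^{-\alpha(\Phi)}.
\]

\begin{proposition}\label{Phi}
The map $\Phi$ is $W'$-invariant and $W_0$-equivariant, $X\Phi=2\rho'$, and
\begin{equation}\label{Phiest}
|\nabla^j(\Phi-\mathrm{id})|\le Ce^{-d}\quad\text{on }\cC\qquad(j=0,1,2).
\end{equation}
The function $\theta$ is $W$-invariant, $ce^{-d}\le\theta\le Ce^{-d}$ on $\cC$, and $|\nabla\theta|\le C\theta$. If $1+m\le\delta\kappa$, then $L\theta\le-c\kappa\theta$.
\end{proposition}

\begin{proof}
By uniqueness, $p_{w\omega}(wt)=p_\omega(t)$ for $w\in W_0$. This gives the equivariance. The invariance and the equation for $X\Phi$ are immediate. We have $e^{-\omega}p_\omega=1+\sum_\eta a'_\eta e^{-\eta}$ with $0\le a'_\eta\le C$, where $\eta$ runs over a fixed finite set of nonzero sums of roots from $R'_+$. Since $\eta\ge d$ on $\cC$, we obtain \eqref{Phiest} and the size of $\theta$.

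In particular, $\nabla\Phi$ and $\nabla^2\Phi$ are bounded by $C$ on all of $\fa$. So $|\nabla\theta|+|\nabla^2\theta|\le C\theta$, and $|L_\alpha\theta|\le C\theta$ because $\partial_\alpha\theta$ vanishes on the wall of $\alpha$. Finally, $X\theta=-2\sum_{\alpha\in R'_+}\langle\alpha,\rho'\rangle e^{-\alpha(\Phi)}\le-c\kappa\theta$. Hence $L\theta\le(C(1+m)-c\kappa)\theta$.
\end{proof}

Let $\mathcal E_\la$ be the span of the functions $E^0_\la\circ x$, $x\in W_0$. Each $f\in\mathcal E_\la$ satisfies $\partial_\xi f=\la(\xi)f$ for $\xi\perp R_0$. As $\Phi(0)$ is fixed by $W_0$, it follows that
\begin{equation}\label{shift}
f\circ\Phi=e^{\la(\Phi(0))}f\circ\Psi .
\end{equation}
Let $\cN(f)$ be the least constant such that each of the functions
\[
(1+m)|\nabla f|,\quad|\nabla^2f|,\quad m|L_\beta f|,\quad m|D_\beta f|\qquad(\beta\in R_0)
\]
is bounded by $\cN(f)\,\ph^0_{\re\la}$. By Theorem \ref{deriv},
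\begin{equation}\label{Nphi}
\cN(\ph^0_\la)\le C|\la|(1+|\la|+m),\qquad|\nabla\log\ph^0_{\re\la}|\le C|\la|.
\end{equation}

\begin{proposition}\label{residual}
Let $v=\ph^0_{\re\la}\circ\Phi$. For $f\in\mathcal E_\la$,
\[
|(L-\chi_\la)(f\circ\Phi)|\le C\,\cN(f)\,\theta v\quad\text{on }\fa.
\]
\end{proposition}

\begin{proof}
Put $u=f\circ\Phi$. By $W'$-invariance it suffices to work on $\cC$. We have $Xu=(\partial_{2\rho'}f)\circ\Phi$ and $\chi_\la f=L^0f+\partial_{2(\rho-\rho_0)}f$. Therefore
\begin{equation}\label{three}
\begin{split}
(L-\chi_\la)u=\bigl[\Delta u-(\Delta f)\circ\Phi\bigr]
&+\sum_{\beta\in R_0\cap R_+}k_\beta\bigl[L_\beta u-(L_\beta f)\circ\Phi\bigr]\\
&+\sum_{\alpha\in R''_+\setminus R_0}k_\alpha\bigl[L_\alpha u-(\partial_\alpha f)\circ\Phi\bigr].
\end{split}
\end{equation}
The first bracket has the required bound by \eqref{Phiest}.

For $\beta\in R_0$ write $\partial_\beta\Phi=a\beta+\eta$ with $\eta\perp\beta$, and put $\tau=\tanh(\beta(\Phi)/2)\coth(\beta/2)$. The chain rule and the equivariance of $\Phi$ give
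\begin{equation}\label{chain}
L_\beta u=a\tau\,(L_\beta f)\circ\Phi+\coth\tfrac\beta2\,\langle\eta,(\nabla f)\circ\Phi\rangle+\tfrac12(\partial_\beta\tau)\,(D_\beta f)\circ\Phi .
\end{equation}
Here $\tau-1=h\coth(\beta/2)$ with $h=\tanh(\beta(\Phi)/2)-\tanh(\beta/2)$. Both $h$ and $\eta$ are odd under $\sigma_\beta$. The quantities $h,\nabla h,\nabla^2h,\eta,\nabla\eta$ are $O(1)$ on $\fa$ and $O(e^{-d})$ on $\cC$. Also $d\ge d(t)$ on the segment from $t$ to $\sigma_\beta t$. By Taylor's formula on this segment,
\[
|a-1|+|\tau-1|+|\partial_\beta\tau|+|\eta\coth\tfrac\beta2|
\]
is at most $C$ on $\fa$ and at most $Ce^{-d}$ on $\cC$. With \eqref{chain}, this settles the first sum in \eqref{three}.

It also shows that
\[
m|L_\alpha u|+m|u-u\circ\sigma_\alpha|+m|\nabla u|\le C\cN(f)\,v\quad\text{on }\fa
\]
for $\alpha\in R_0$, and then for all $\alpha\in R''=W'R_0$ by invariance. Now let $\alpha\in R''_+\setminus R_0$ and $t\in\cC$, so that $\alpha(t)\ge d(t)$. If $\alpha(t)\le1$, the last estimate suffices. If $\alpha(t)\ge1$, we combine it with \eqref{Phiest} and
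$|L_\alpha u-\partial_\alpha u|\le Ce^{-\alpha}(|\nabla u|+|u-u\circ\sigma_\alpha|)$.
\end{proof}

\section{Limit transition for hypergeometric functions}

We can now state the main estimate.

\begin{theorem}\label{main}
There are $\delta,C>0$, depending only on $R$, with the following property. Let $k\ge0$ and $\la\in\fa_{\mathbb C}$ satisfy $1+|\la|+m\le\delta\kappa$, and put
\[
\eps=\frac{|\la|(1+|\la|+m)}\kappa .
\]
Then for all $t\in\fa$,
\begin{equation}\label{complex}
|\ph_\la(t)-\ph^0_\la(\Psi(t))|\le(e^{C\eps}-1)\,\ph^0_{\re\la}(\Psi(t)).
\end{equation}
If $\la$ is real, then
\begin{equation}\label{real}
e^{-C\eps}\le\frac{\ph_\la(t)}{\ph^0_\la(\Psi(t))}\le e^{C\eps}.
\end{equation}
\end{theorem}

\begin{corollary}\label{all}
Every unbounded sequence of multiplicities $k\ge0$ has a subsequence along which
\[
F_R(\la+\rho(k),k;t)\longrightarrow F_{R_0}(\la+\rho_0(k^\infty),k^\infty;\Psi_\infty(t))
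\]
locally uniformly on $\fa_{\mathbb C}\times\fa$. Here $R'$ is the set of roots with $\bar k_\alpha\to\infty$, $k^\infty$ is the limit of $k$ on $R_0$, and $\Psi_\infty$ is the limit of the maps \eqref{Psi}.
\end{corollary}

\begin{proof}
Choose a subsequence along which each $k_\alpha$ converges in $[0,\infty]$. By Lemma \ref{poly}, we may also assume that the coefficients of the $p_\omega$ converge. Now apply \eqref{complex}.
\end{proof}

By continuity in $k$, it suffices to prove Theorem \ref{main} for $k>0$. For the rest of this section we assume $k>0$ and $1+|\la|+m\le\delta\kappa$.

We first compare the two functions at infinity, by Harish-Chandra's method of the constant term. At this stage the constants may depend on $k$. Choose $x\in W_0$ such that $x(\re\la+\rho)$ is dominant for $R_0$. By \eqref{gap}, this vector is strictly positive on $R_+\setminus R_0$. So \eqref{NPP}, for $R$ and for $R_0$, shows that
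\begin{equation}\label{comparable}
K^{-1}\ph^0_{\re\la}\le\ph_{\re\la}\le K\ph^0_{\re\la}\quad\text{on }\cC.
\end{equation}

\begin{lemma}\label{constant}
There are complex numbers $h_\la$ and $b_{w,x}$ $(w\in W$, $x\in W_0)$ such that
\[
\Bigl|E_\la(wt)-h_\la\sum_{x\in W_0}b_{w,x}E^0_\la(xt)\Bigr|\le Ke^{-d(t)}\ph^0_{\re\la}(t)\qquad(t\in\cC),
\]
and $|b_{w,x}-\mathbf 1_{W'x}(w)|\le C(|\la|+m)/\kappa$. Moreover, for some $c_\la\in\mathbb C$,
\begin{equation}\label{ct}
|\ph_\la-c_\la\ph^0_\la|\le Ke^{-d}\ph^0_{\re\la}\quad\text{on }\cC.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be the vector on which the simple roots of $R$ take the value $1$ or $0$, according as they lie in $R'$ or in $R''$. For $d(t)\ge1$, system \eqref{system} reads $\partial_\xi U=(\la(\xi)+N+B(t))U$, where $\|B(t)\|\le Ke^{-d(t)}$ and
\[
(NY)_w=\la(w\xi-\xi)Y_w-\sum_{\alpha\in R_+,\ \alpha(w\xi)<0}k_\alpha|\alpha(w\xi)|\,(Y_w-Y_{\sigma_\alpha w}).
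\]
The rows of $N$ with $w\in W_0$ vanish. In the other rows, each $\sigma_\alpha w$ is shorter than $w$. Moreover, the weights $k_\alpha|\alpha(w\xi)|$ with $\alpha\in R'$ add up to at least $\kappa$ there. Indeed, $\xi$ is strictly dominant for $R'$, and $w\xi=w'\xi$ with $1\ne w'\in W'$. So the block of $N$ indexed by $W\setminus W_0$ is triangular, and its eigenvalues have real part at most $C|\la|-\kappa\le-2$. Consequently $e^{sN}=\Pi+O(e^{-3s/2})$, with a projection $\Pi$ onto $\ker N$.

Gronwall's inequality and Duhamel's formula now give $Y(t)\in\ker N$ with
\begin{equation}\label{Y}
\|e^{-s\la(\xi)}U(t+s\xi)-Y(t)\|\le Ke^{-s}\|U(t)\|\qquad(d(t)\ge1,\ s\ge0).
\end{equation}
In particular, $H(t)=\lim_{s\to\infty}e^{-s\la(\xi)}E_\la(t+s\xi)$ exists locally uniformly on $\fa$, and $Y(t)_x=H(xt)$ for $x\in W_0$. When we pass to the limit in \eqref{system}, the terms with $\alpha\notin R_0$ disappear. So $H$ solves the system of $R_0$ off its walls, and $H=h_\la E_\la^0$ for some $h_\la$.

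A vector $Y\in\ker N$ is determined by its components in $W_0$, which are arbitrary; write $Y_w=\sum_xb_{w,x}Y_x$. Every point of $\cC$ with $d\ge1$ has the form $t+s\xi$ with $d(t)=1$ and $d(t+s\xi)=1+s$. So the first estimate follows from \eqref{Y}, \eqref{Sch} and \eqref{comparable}. For $0\le d\le1$ it follows from the last two alone.

If $Y\in\ker N$ and $w\notin W_0$, then $Y_w$ differs by at most $C(|\la|+m)\|Y\|/\kappa$ from a convex combination of components indexed by shorter elements of $W'w$. By induction, $|Y_w-Y_x|\le C(|\la|+m)\|Y\|/\kappa$ for $x\in W_0$ and $w\in W'x$. For small $\delta$ this implies $\|Y\|\le2\max_{x\in W_0}|Y_x|$, and the bound for $b_{w,x}$ follows.

Finally, we obtain \eqref{ct} by averaging the first estimate over $w\in W$ and over the $W_0$-orbit of $t$.
\end{proof}

The maximum principle turns such an estimate into one with uniform constants.

\begin{lemma}\label{compare}
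Assume in addition that $\eps\le\delta$. Let $u$ be smooth and $W'$-invariant with $Lu=\chi_\la u$. Let $f\in\mathcal E_\la$ satisfy $\cN(f)<\infty$ and $|u-f|\le Ke^{-d}\ph^0_{\re\la}$ on $\cC$. Then
\[
|u-f\circ\Phi|\le C\,\frac{\cN(f)}\kappa\;\ph^0_{\re\la}\circ\Phi\quad\text{on }\fa.
\]
\end{lemma}

\begin{proof}
Let $y=\theta\cdot\ph^0_{\re\la}\circ\Phi$ and $z=(u-f\circ\Phi)/y$. By \eqref{Phiest} and \eqref{Nphi}, $z$ is bounded on $\cC$ and hence on $\fa$. The function $y$ is $W$-invariant, and $\nabla\log y$ is bounded. Propositions \ref{Phi} and \ref{residual} give
\[
Ly/y\le\chi_{\re\la}-c\kappa+C\eps\kappa+C|\la|.
\]
Since $\re\chi_\la=\chi_{\re\la}-|\operatorname{Im}\la|^2$ and $|\la|^2\le\eps\kappa$, we have $\re(\chi_\la-Ly/y)\ge c\kappa$ for small $\delta$. Now
\[
Lz+2\langle\nabla\log y,\nabla z\rangle=(\chi_\la-Ly/y)\,z-y^{-1}(L-\chi_\la)(f\circ\Phi),
\]
and $L|z|^2\ge2\re(\bar z\,Lz)$. Using Proposition \ref{residual} again, we get
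\[
L|z|^2+2\langle\nabla\log y,\nabla|z|^2\rangle\ge c\kappa|z|^2-C\cN(f)|z|.
\]
Lemma \ref{max}, applied to $|z|^2$, yields $\sup|z|\le C\cN(f)/\kappa$. It remains to use $\theta\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\la\ne0$. First let $\la$ be real, and put $v=\ph^0_\la\circ\Phi$. By \eqref{comparable}, \eqref{ct}, \eqref{Phiest} and \eqref{Nphi}, we have $c_\la>0$, and the $W$-invariant function $h=\log(\ph_\la/(c_\la v))$ satisfies $|h|\le K\theta$. By Proposition \ref{residual},
\begin{equation}\label{h}
\bigl|Lh+2\langle\nabla\log v,\nabla h\rangle+|\nabla h|^2\bigr|=|\chi_\la-Lv/v|\le C\eps\kappa\,\theta .
\end{equation}
Let $B=C_2\eps$, and suppose that one of the functions $\pm h-B\theta$ has a positive supremum. Choose points $t_j$ for it by Lemma \ref{max}. Since $|h|\le K\theta$, the values $\theta(t_j)$ stay away from $0$. At these points
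\[
\pm\nabla h=B\nabla\theta+o(1),\qquad\pm Lh\le-cB\kappa\theta+o(1).
\]
As $|\nabla\log v|\le C|\la|$, estimate \eqref{h} gives $cB\kappa\le C(\eps\kappa+B|\la|+B^2)$. We divide by $B\kappa$ and use $\eps\le\delta^2\kappa$ to get
\[
c\le C(C_2^{-1}+\delta+C_2\delta^2).
\]
This is false if we choose first $C_2$ large and then $\delta$ small. Therefore $|h|\le B\theta\le C\eps$. By \eqref{shift}, the quotient in \eqref{real} equals $e^{h(t)-h(0)}$, which proves \eqref{real}.

Now let $\la$ be complex, and suppose that $\eps\le\eps_0$ for a small constant $\eps_0$ depending only on $R$. We apply Lemma \ref{compare} with $u=\ph_\la$ and $f=c_\la\ph^0_\la$. With $c'=c_\la e^{\la(\Phi(0))}$, it gives
\[
|\ph_\la-c'\ph^0_\la\circ\Psi|\le C\eps|c'|\,\ph^0_{\re\la}\circ\Psi .
\]
At $t=0$ this reads $|1-c'|\le C\eps|c'|$. Hence $|1-c'|\le C\eps$, and \eqref{complex} follows.

If $\eps>\eps_0$, then \eqref{Sch} and \eqref{real} bound the left side of \eqref{complex} by $(e^{C\eps}+1)\,\ph^0_{\re\la}\circ\Psi$. This suffices after enlarging $C$.
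\end{proof}

\section{Sharpness of the error bound}

For $r>0$ put
\[
\mathcal D(k,r)=\sup_{t\in\fa}\ \sup_{\la\in\fa,\,|\la|\le r}\Bigl|\log\frac{\ph_\la(t)}{\ph^0_\la(\Psi(t))}\Bigr|.
\]

\begin{theorem}\label{lower}
For all $k\ge0$ and $0<r\le\delta\kappa$,
\[
\mathcal D(k,r)\ge c\,\frac{r\,(r+\min(m,\kappa))}\kappa .
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be the convex set of all $\la\in\fa$ with $\langle\la+\rho,\alpha\rangle>0$ for $\alpha\in R_+\setminus R_0$. By \eqref{gap} it contains the ball $|\la|\le\delta\kappa$. On $\Omega$ define
\[
T(\la)=\la(\Phi(0))+\sum_{\alpha\in R_+\setminus R_0}\log\frac{\mathbf c_\alpha(\la+\rho)}{\mathbf c_\alpha(\rho)} .
\]
Then $T(0)=0$. The set $\Omega$ and the functions $T$, $\ph_\la$, $\ph^0_\la$ are invariant under $\la\mapsto x(\la+\rho)-\rho$ for $x\in W_0$. By \eqref{HC}, \eqref{Phiest}, \eqref{shift} and \eqref{Nphi}, the logarithm in $\mathcal D$ tends to $T(\la)$ along rays in $\fa_+$ for generic $\la\in\Omega$. Since $T$ is continuous, $\mathcal D(k,r)\ge\max_{|\la|\le r}T(\la)$.

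For $x>0$ and $a\geq 0$, comparison of the series with an integral gives
\[
\frac{d^2}{dx^2}\log\frac{\Gamma(x)}{\Gamma(x+a)}=\sum_{j\ge0}\Bigl(\frac1{(x+j)^2}-\frac1{(x+a+j)^2}\Bigr)\ge\frac a{x(x+a)} .
\]
So all summands of $T$ are convex. Let $\alpha\in R'$ be a simple root of $R$ with $\bar k_\alpha=\kappa$. Then $\langle\rho,\alpha^\vee\rangle=k_\alpha+2k_{2\alpha}\le2\kappa$, and the summands for $\alpha$ and $2\alpha$ show that
\begin{equation}\label{convex}
\partial_\beta^2T(\la)\ge c\,\langle\alpha,\beta\rangle^2/\kappa\qquad(|\la|\le\delta\kappa,\ \beta\in\fa).
\end{equation}
If $R''=\emptyset$, this yields $T(s\alpha)+T(-s\alpha)\ge cs^2/\kappa$ for $s=r/|\alpha|$, and we are done.

Otherwise, by irreducibility we can choose $\alpha$ and a simple root $\beta\in R_0$ with $\langle\alpha,\beta\rangle\ne0$. By the invariance under $\sigma_\beta$, the convex function $S(s)=T(s\beta)$ is symmetric about $s_0=-\frac12\langle\rho,\beta^\vee\rangle\le-m/2$. Hence $S'(s_0)=0$, and \eqref{convex} gives
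\[
S'(s)\ge c\,(s+\min(m,\kappa))/\kappa\qquad(0\le s\le r/|\beta|).
\]
Integration completes the proof.
\end{proof}

Theorems \ref{main} and \ref{lower} together prove \eqref{intro}. Since $\mathcal D$ increases with $r$, they also give the exact range of the approximation.

\begin{corollary}\label{iff}
Let $k$ and $r\ge1$ vary so that $\kappa\to\infty$. Then $\mathcal D(k,r)\to0$ if and only if $r(r+m)/\kappa\to0$.
\end{corollary}

\section{Limit transition for the Cherednik kernel}

The next result extends the limit of \cite{B} to all root systems and splittings, with an error bound. Here we do not determine the dependence on $m$.

\begin{theorem}\label{kernel}
For each $M\ge0$ there are $\delta_M,C_M>0$, depending only on $R$ and $M$, such that
\[
|E_\la(t)-E^0_\la(\Psi(t))|\le C_M\,\frac{(1+|\la|)^2}\kappa\;\ph^0_{\re\la}(\Psi(t))\qquad(t\in\fa)
\]
whenever $m\le M$ and $(1+|\la|)^2\le\delta_M\kappa$.
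\end{theorem}

\begin{proof}
In this proof constants may depend on $M$. We assume again that $k>0$, and we put $\eps'=(1+|\la|)^2/\kappa$ and $v=\ph^0_{\re\la}\circ\Psi$.

\emph{Step 1.} We show that $\cN(E^0_\la)\le C(1+|\la|)^2$, using the argument of \cite[Proposition 6.1]{O}. Let $U^0=(E^0_\la\circ x)_{x\in W_0}$ and $(S_\beta Y)_x=Y_{x\sigma_\beta}$. For regular $t$ and small $y\in\fa$, the matrix of system \eqref{system} for $U^0$ along $s\mapsto t+isy$, $0\le s\le1$, is
\[
-\frac12\sum_{\beta\in R_0\cap R_+}k_\beta\,i\beta(y)\coth\frac{\beta(t+isy)}2\,(1-S_\beta)+O\bigl((1+|\la|)|y|\bigr).
\]
Each $1-S_\beta$ is positive semidefinite, and $i\beta(y)\coth(\beta(t+isy)/2)$ has nonnegative real part. Hence $\|U^0(t+iy)\|_2\le e^{C(1+|\la|)|y|}\|U^0(t)\|_2$. Cauchy's estimates give $|\nabla^2E^0_\la|\le C(1+|\la|)^2\ph^0_{\re\la}$. The same bound for $mL_\beta E_\la^0$ follows from Taylor's formula and \eqref{Nphi} where $|\beta(t)|\le(1+|\la|)^{-1}$, and from \eqref{first} elsewhere. The remaining terms in $\cN$ are covered by \eqref{first}.

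\emph{Step 2.} Let $u=|W'|^{-1}\sum_{w\in W'}E_\la\circ w$. By Lemma \ref{constant}, we may apply Lemma \ref{compare} to $u$ and $f=h_\la\sum_xb_x\,E^0_\la\circ x$, where $b_1=1+O(\eps')$ and $b_x=O(\eps')$ for $x\ne1$. With $h'=h_\la e^{\la(\Phi(0))}$ we obtain $|u-h'E^0_\la\circ\Psi|\le C\eps'|h'|v$. Evaluation at $0$ gives $h'=1+O(\eps')$, so $|u-E^0_\la\circ\Psi|\le C\eps'v$.

\emph{Step 3.} It remains to show that $\osc'U\le C\eps'v$ on $\overline{\fa_+}$, where $\osc'$ denotes the largest oscillation on a coset $W'x$, $x\in W_0$. Consider \eqref{flow} for $R$ with $\ell=1$. Let $Q'$ be the part of $Q$ which comes from $R'$, and $P'$ the propagator of $\dot Y=-Q'Y$. We claim that
\begin{equation}\label{mix}
\osc'(P'(s,r)Y)\le Ce^{-c\kappa(s-r)}\osc'Y .
\end{equation}
The matrix $Q'$ acts on each coset $W'x$ separately, and $xt_s$ is dominant for $R'$. If $\bar k$ is constant on $R'$, the proof of Lemma \ref{doeblin} gives $P'(s,r)_{w,x}\ge c$ for $w\in W'x$ and $s-r\ge1/\kappa$. This implies \eqref{mix}.

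Otherwise $R'=R$, and $\bar k$ takes two values $\kappa_1>\kappa$. Write $Q=Q_1+Q_2$ accordingly, and let $W_2$ be generated by the simple reflections with $\bar k_\alpha=\kappa$. By the case just treated, over any time of at least $1/\kappa$ the propagator for $Q_1$ has an entry $\geq c$ from each $w$ to its component in $W_2$. From each $x\in W_2\setminus\{1\}$, the matrix $-Q_2$ has an entry $\ge c\kappa$ to a fixed shorter element of $W_2$. Now write $-Q=(-Q_1-C\kappa)+(C\kappa-Q_2)$, where the last matrix has nonnegative entries, and expand $P'$ by iterating Duhamel's formula. All terms are nonnegative. We keep those with at most $|R_+|$ factors $C\kappa-Q_2$, at times separated by at least $1/\kappa$ from each other and from the endpoints. This gives $P'(s,r)_{w,1}\ge c$ for $s-r=(2|R_+|+1)/\kappa$, and \eqref{mix} follows.

By \eqref{Sch} and \eqref{real}, we have $\|(\Lambda-Q+Q')U\|\le C(|\la|+m)v$. Moreover $v(t_s)\le e^{C|\la||s|}v(t)$. So Duhamel's formula and \eqref{mix} give $\osc'U\le C(|\la|+m)v/\kappa$.
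\end{proof}

\section{The limit transitions of type BC}

Let $R=BC_n$ with $n\ge2$, so that $\rho_i=\frac12k_1+k_2+(n-i)k_3$, and put $y_i=\sinh^2(t_i/2)$. There are three choices for $R'$.

\subsection{Large $k_1+k_2$}
Let $R'=\{\pm e_i,\pm2e_i\}$. Then $R_0=A_{n-1}$, $\kappa=k_1+k_2$, $m=k_3$, and
\[
X=(k_1+2k_2)\sum_i(y_i+\gamma)\frac\partial{\partial y_i},\qquad\gamma=\frac{k_1+k_2}{k_1+2k_2}.
\]
Thus $p_{e_i}=4(y_i+\gamma)$, and $\Psi$ is given by \eqref{PsiBC}. Our results take the following form.

\begin{corollary}
Let $1+|\la|+k_3\le\delta(k_1+k_2)$, and put $\eps=|\la|(1+|\la|+k_3)/(k_1+k_2)$. Then for all $t\in\mathbb R^n$,
\begin{multline*}
\bigl|F_{BC}(\la+\rho,k;t)-F_A(\la+\rho_A,k_3;\log(1+y/\gamma))\bigr|\\
\le(e^{C\eps}-1)\,F_A(\re\la+\rho_A,k_3;\log(1+y/\gamma)),
\end{multline*}
where $\delta$ and $C$ depend only on $n$. If $k_1+k_2\to\infty$ and $r\ge1$, the quotient of the two functions on the left tends to $1$ uniformly for $t\in\mathbb R^n$ and real $|\la|\le r$ if and only if $r(r+k_3)=o(k_1+k_2)$.
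\end{corollary}

If $k_1/k_2\to a\in[0,\infty]$, then $\gamma\to(a+1)/(a+2)$. So the polynomial limits of \cite[Theorem 4.2]{RKV}, normalized at $t=0$, extend to all $\la\in\mathbb C^n$ for every $a$. The case $a=\infty$ is \eqref{RKV}.

\subsection{All multiplicities large}
Let $R'=R$. Then $R_0=\emptyset$, $\kappa=\min(k_1+k_2,k_3)$, $m=0$, and
\[
X=\sum_i\bigl(k_1+k_2+(k_1+2k_2)y_i\bigr)\frac\partial{\partial y_i}+2k_3\sum_{i\ne j}\frac{y_i(y_i+1)}{y_i-y_j}\frac\partial{\partial y_i}.
\]
The elementary symmetric polynomials $s_j=s_j(y)$ satisfy (compare \cite{RV2})
\[
Xs_j=j\bigl(k_1+2k_2+(2n-j-1)k_3\bigr)s_j+(n-j+1)\bigl(k_1+k_2+(n-j)k_3\bigr)s_{j-1}.
\]
Solving this triangular system, we find that $\pi_l=p_\omega/p_\omega(0)$ for $\omega=e_1+\dots+e_l$ is
\begin{equation}\label{pi}
\pi_l=\sum_{j=0}^ls_j(y)\prod_{i=0}^{j-1}\frac{(l-i)\bigl(k_1+2k_2+(2n-1-l-i)k_3\bigr)}{(n-i)\bigl(k_1+k_2+(n-1-i)k_3\bigr)} .
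\end{equation}
With $\pi_0=1$, the approximating function in Theorem \ref{main} is $\prod_{l=1}^n(\pi_l/\pi_{l-1})^{\la_l}$.

\subsection{Large $k_3$}
Let $R'=\{\pm e_i\pm e_j\}$. Then $R_0=\{\pm e_n,\pm2e_n\}$, $\kappa=k_3$ and $m=k_1+k_2$. Let $\pi_l$, $l\le n-1$, be given by \eqref{pi} with $k_1=k_2=0$. For $l\le n-2$ these are again the normalized $p_\omega$. The two remaining fundamental weights of $R'$ are minuscule, and for them
\[
p_\omega/p_\omega(0)=\prod_i\cosh\frac{t_i}2\pm\prod_i\sinh\frac{t_i}2 .
\]
The product of these two functions is $\pi_{n-1}$, and their quotient is $e^{\Psi_n}$. So the approximating function in Theorem \ref{main} is
\[
\prod_{l=1}^{n-1}\Bigl(\frac{\pi_l}{\pi_{l-1}}\Bigr)^{\la_l}\cdot
{}_2F_1\Bigl(-\la_n,\ \la_n+k_1+2k_2;\ k_1+k_2+\tfrac12;\ -\frac{y_1\cdots y_n}{\pi_{n-1}}\Bigr).
\]
In particular, this is the limit of $F_{BC}(\la+\rho,k;t)$ as $k_3\to\infty$ with $k_1,k_2$ fixed.

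\begin{thebibliography}{JJLW}

\bibitem[B]{B} D. Brennecken, Boundedness of the Cherednik kernel and its limit transition from type BC to type A. arXiv:2410.06562.

\bibitem[HS]{HS} G. Heckman, H. Schlichtkrull, \emph{Harmonic Analysis and Special Functions on Symmetric Spaces}. Academic Press, 1994.

\bibitem[JJLW]{JJLW} Z. Jiang, N. Jing, N. Liu, X. Wang, Absolute continuity of Dunkl intertwining measures via reflection chains. arXiv:2611.38408.

\bibitem[L]{L} L. Langen, Kostant convexity and Harish-Chandra integral formula for the Cherednik-Opdam kernel. arXiv:2612.22427.

\bibitem[NPP]{NPP} E. K. Narayanan, A. Pasquale, S. Pusti, Asymptotics of Harish-Chandra expansions, bounded hypergeometric functions associated with root systems, and applications. \emph{Adv. Math.} 252 (2014), 227--259.

\bibitem[O]{O} E. M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras. \emph{Acta Math.} 175 (1995), 75--121.

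\bibitem[RiV]{RiV} J. Richter, M. Voit, Some freezing limits for Bessel functions and Bessel processes with drift of type $B_N$. arXiv:2609.21071.

\bibitem[RKV]{RKV} M. R\"osler, T. Koornwinder, M. Voit, Limit transition between hypergeometric functions of type BC and type A. \emph{Compos. Math.} 149 (2013), 1381--1400.

\bibitem[RV1]{RV1} M. R\"osler, M. Voit, Integral representation and uniform limits for some Heckman-Opdam hypergeometric functions of type BC. \emph{Trans. Amer. Math. Soc.} 368 (2016), 6005--6032.

\bibitem[RV2]{RV2} M. R\"osler, M. Voit, Elementary symmetric polynomials and martingales for Heckman-Opdam processes. arXiv:2108.03228.

\bibitem[S]{S} B. Schapira, Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel. \emph{Geom. Funct. Anal.} 18 (2008), 222--250.

\bibitem[St]{St} R. P. Stanley, Some combinatorial properties of Jack symmetric functions. \emph{Adv. Math.} 77 (1989), 76--115.

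\bibitem[V]{V} M. Voit, On the differential equations of frozen Calogero-Moser-Sutherland particle models. arXiv:2312.02685.

\end{thebibliography}

\end{document}
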